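\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\len}{\mathrm{len}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\bf Approximating Generalised $k$-Steiner Trees in Normed Planes in Near-Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A generalised $k$-Steiner tree problem asks for a cheapest tree that joins $n$ given points using at most $k$ further nodes, where the cost is a symmetric function of the edge lengths. Brazil, Ras, Swanepoel and Thomas solved such problems in normed planes in $O(n^{2k})$ time for constant $k$. Here $k$ is part of the input. For every normed plane and every fixed $\eps>0$ we construct, in $O((n+k)\log(n+k))$ time, a constant number of trees with at most $(1+\eps)k$ Steiner points each. For every symmetric norm of the edge lengths, one of these trees costs at most $1+\eps$ times as much as the best tree with $k$ Steiner points. For the $\ell_p$ norms with $p$ finite, the same accuracy can be reached with only $k$ Steiner points. This gives an approximation scheme for the power-$p$ $k$-Steiner tree problem for every $p\ge1$. We also show that in three dimensions no such scheme exists for any $p>1$, even with $(1+\eps)k$ Steiner points, unless $P=NP$.

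\medskip

\noindent\textit{Keywords:} $k$-Steiner tree; power-$p$ Steiner tree; bottleneck Steiner problem; approximation scheme; majorisation
\end{abstract}

\section{Introduction}

A \textit{$k$-Steiner tree} on a set $X$ of $n$ \textit{terminals} is a tree whose nodes are the terminals and at most $k$ further points, called \textit{Steiner points}, which may be placed anywhere. Its cost depends on the application. The classical cost is total length. In a wireless network with $k$ relays one minimises either the sum of the $p$-th powers of the edge lengths (the \textit{power-$p$} problem) or the length of the longest edge (the \textit{bottleneck} problem). Brazil, Ras, Swanepoel and Thomas \cite{brst} brought these together as \textit{generalised $k$-Steiner tree problems}. Extending the $O(n^2)$ algorithm of Georgakopoulos and Papadimitriou \cite{gp} for $k=1$, they gave an $O(n^{2k})$ algorithm for a large class of cost functions and normed planes, and they asked about higher dimensions.

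Their algorithm treats $k$ as a constant, whereas the number of relays in a network usually grows with $n$. Exact algorithms cannot be expected to cope with this. The Euclidean bottleneck problem is fixed-parameter tractable in $k$ \cite{bllsx} but $NP$-hard \cite{wd}, and the Euclidean total length problem is $W[1]$-hard in $k$ \cite{bkmo}. The natural question is therefore how well generalised $k$-Steiner trees can be approximated when $k$ is unrestricted. We prove three results.
\begin{enumerate}
\item In every normed plane and for every fixed $\eps>0$, a constant number of trees with at most $(1+\eps)k$ Steiner points can be found in $O((n+k)\log(n+k))$ time, such that for \emph{every} symmetric norm of the edge lengths one of them is within a factor $1+\eps$ of the best $k$-Steiner tree (Theorem~\ref{main}). The algorithm is deterministic and does not need to know the cost function.
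\item For a class of costs that includes the power-$p$ cost for every finite $p\ge1$, a $(1+\eps)$-approximation with at most $k$ Steiner points can be found in the same time (Theorem~\ref{strict}).
\item In Euclidean $3$-space, for every $p$ with $1<p\le\infty$, there is no approximation scheme even with $(1+\eps)k$ Steiner points, unless $P=NP$ (Theorem~\ref{hard}).
\end{enumerate}
The extra Steiner points in the first result cannot be dispensed with in general. Wang and Du \cite{wd} showed that with only $k$ of them the bottleneck problem is $NP$-hard to approximate below $\sqrt2$ in the Euclidean plane, and below $2$ in the rectilinear plane.

Approximation schemes have long been known for total length with no bound on $k$, through the work of Arora \cite{arora}, Mitchell \cite{mitchell}, and Rao and Smith \cite{rs}. These schemes pay for local modifications out of the length of the tree. For $p>1$ that is impossible, because a long curve densely filled with terminals costs almost nothing. The best guarantee we know of for the Euclidean power-$p$ problem is the ratio $3\cdot2^{p-1}$ of the beaded spanning tree heuristic, due to Burt, Ras and Costa \cite{brc}. For the Euclidean bottleneck problem Du, Wang and Xu \cite{dwx} give the ratio $\sqrt3+\eps$, and for the dual problem of minimising the number of Steiner points there are constant-factor algorithms; see Cohen and Nutov \cite{cn}. Kisfaludi-Bak and Marx \cite{km} recently gave approximation schemes for unweighted Steiner trees in unit disk graphs and related intersection graphs. Their problem has one length scale and counts the terminals in the cost, while we must control many costs at once, with an error measured against $k$.

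The use of majorisation to treat all symmetric norms together follows Goel and Meyerson \cite{gm} and Chakrabarty and Swamy \cite{cs}. Small families of solutions serving all norms are studied, under the name of portfolios, by Gupta, Moondra and Singh \cite{gms}. The observation specific to our problem is that $\eps k$ spare Steiner points suffice to level out the $\eps k$ longest edges of any tree. This leaves a single relevant length scale, which can be read off from a minimum spanning tree of $X$. At that scale the terminals form $O(k)$ clusters, and we may make additive errors that are small multiples of $k$.

Section \ref{prelim} contains the definitions and the levelling lemma. Section \ref{near} shows how to place the Steiner points that lie near the terminals, using separators in a graph of clusters. Section \ref{far} deals with the remaining Steiner points, for which only total length matters. Section \ref{algorithm} combines the two phases and proves the main theorem. Section \ref{budget} removes the extra Steiner points, and Section \ref{space} treats three dimensions.

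\section{Preliminaries}\label{prelim}

Throughout, $n\ge2$ and $k\ge1$, and all edges are line segments. List the edge lengths of a graph $T$ as $\lambda_1(T)\ge\lambda_2(T)\ge\cdots$, followed by zeros. Let $\len(T)$ be their sum, let $L_i(T)$ be the sum of the first $i$, and let $N_T(t)$ be the number of edges longer than $t$. Put
$$G_T(t)=\sum_i(\lambda_i(T)-t)_+=\int_t^\infty N_T(s)\,ds ,$$
where $x_+=\max\{x,0\}$. The average $L_i(T)/i$ is non-increasing in $i$, and
\begin{equation}\label{dual}
L_i(T)=\min_{t\ge0}\,\bigl(it+G_T(t)\bigr),
\end{equation}
the minimum being attained at $t=\lambda_i(T)$.

\medskip
\noindent\textbf{Definition.} A \textit{convex cost} is a function $\alpha$ on finitely supported non-negative sequences that is symmetric, non-decreasing in each term, convex and positively homogeneous. We write $\alpha(T)$ for its value on the edge lengths of $T$.
\medskip

Every symmetric norm is a convex cost. Examples are the $\ell_p$ norms for $1\le p\le\infty$, the sums $L_i$, and positive combinations and maxima of these. The power-$p$ cost is the $p$-th power of the $\ell_p$ norm, so for fixed $p$ an approximation scheme for either is a scheme for the other. We use the standard majorisation inequality \cite{moa}:
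\begin{equation}\label{major}
\text{if } L_i(T')\le c\,L_i(T)\text{ for all } i,\text{ then }\alpha(T')\le c\,\alpha(T)\text{ for every convex cost }\alpha .
\end{equation}

We work on a real RAM with square roots and the floor function. The norm $\|\cdot\|$ of the plane and the accuracy $\eps$ are fixed, and constants may depend on them. Every planar norm is within a factor $1+\eps$ of a polygonal one, and this replacement changes each $L_i$ by at most that factor. We therefore assume that the unit ball is a polygon, so that minimum spanning trees can be found in $O(n\log n)$ time \cite{cd}. Taking a parallelogram of largest area inscribed in the unit ball, we choose coordinates in which
$$\|x\|_\infty\le\|x\|\le\|x\|_1 .$$

The \textit{$t$-graph} of a finite set $Y$ joins every two points at distance at most $t$. We denote its number of components by $\kappa_Y(t)$. Let $M$ be a minimum spanning tree on $X$. Parts (a) and (b) of the next lemma are well known; for (b) see \cite{robins}.

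\begin{lemma}\label{mst}
Let $T$ be a minimum spanning tree on $X\cup S$, where $|S|\le k$, and let $t\ge0$.
\begin{enumerate}
\item[(a)] $N_T(t)=\kappa_{X\cup S}(t)-1$, and every connected graph on $X\cup S$ has at least this many edges longer than $t$.
\item[(b)] Every node of $T$ has degree at most $8$.
\item[(c)] $N_M(t)-7k\le N_T(t)\le N_M(t)+k$.
\item[(d)] $L_K(M)\le2L_{K+k}(T)$ for every $K\ge1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows from Kruskal's algorithm.

For (b), place the node at the origin and let $u,v$ be neighbours with $\|u\|\le\|v\|$. By minimality,
$$\|v\|\le\|u-v\|\le\Bigl\|u-\tfrac{\|u\|}{\|v\|}v\Bigr\|+\|v\|-\|u\|,$$
so the unit vectors in the directions of $u$ and $v$ are at least $1$ apart. Balls of radius $1/2$ about these unit vectors and the origin do not overlap, and lie in a ball of radius $3/2$. Comparing areas shows that there are at most $9$ of them.

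For (c), adding a point increases $\kappa(t)$ by at most $1$. In the other direction, delete from $T$ the edges longer than $t$ and then the Steiner points. Each deleted point adds at most $7$ components, and what remains lies in the $t$-graph of $X$.

For (d), let $F$ be $M$ without its $K$ longest edges (without all its edges, if there are fewer). Some $K+k$ or fewer edges of $T$ extend $F$ to a connected graph on $X\cup S$. Double these edges and shortcut past the Steiner points. This gives $\len(M)\le\len(F)+2L_{K+k}(T)$.
\end{proof}

By (a), (\ref{dual}) and (\ref{major}), replacing a connected graph by a minimum spanning tree on its nodes does not increase $G(t)$, any $L_i$, or any convex cost. Nodes that happen to coincide are identified.

To \textit{bead} a graph at spacing $u$ is to divide each edge $e$ into $\lceil\|e\|/u\rceil$ equal parts. To \textit{$j$-level} a tree $T'$ is to bead it at spacing $L_j(T')/j$.

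\begin{lemma}\label{level}
$j$-levelling adds at most $j-1$ points. If $L_i(T')\le c\,L_i(T)$ for all $i\ge j$, then the $j$-levelled tree $T''$ obtained from $T'$ satisfies $L_i(T'')\le c\,L_i(T)$ for all $i\ge1$.
\end{lemma}
\begin{proof}
Let $u=L_j(T')/j$. Fewer than $j$ edges are longer than $u$, so their total length is at most $ju$. Each such edge $e$ receives fewer than $\|e\|/u$ points, which proves the first statement. Subdividing edges increases no $L_i$, and this settles the case $i\ge j$. For $i<j$ we have $L_i(T'')\le iu\le c\,(i/j)L_j(T)\le c\,L_i(T)$.
\end{proof}

\section{Placing Steiner Points Near the Terminals}\label{near}

By Lemma \ref{mst}(a), the edge lengths of a minimum spanning tree are determined by the function $\kappa$. In this section we show that, over a bounded range of lengths, a constant number of sets of Steiner points can imitate all others. It is essential that the error depends on the number of clusters of terminals, and not on their number of points or their extent.

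\begin{proposition}\label{short}
Fix $R\ge1$ and $\eta,\theta\in(0,1)$. Suppose we are given $X$, an integer $K$, and $t_0\in[0,R]$ with $\kappa_X(t_0)\le K$. In $O(n\log n)$ time we can construct a constant number of sets $Y$ with the following property. For every set $S$ of at most $K$ points, one of the sets $Y$ satisfies $|Y|\le|S|$ and
$$\kappa_{X\cup Y}(t+\eta)\le\kappa_{X\cup S}(t)+\theta K\qquad\text{for all }t\in[t_0,R].$$
\end{proposition}

We first reduce to lattice points. Round $X$ and $S$ to sets $\hat X$ and $\hat S$ in the lattice $(\eta/4)\mathbb{Z}^2$. Each point moves by at most $\eta/4$. Hence, for every set $Y$ in the lattice,
$$\kappa_{\hat X\cup\hat S}(t+\eta/2)\le\kappa_{X\cup S}(t)\quad\text{and}\quad\kappa_{X\cup Y}(t+\eta/2)\le\kappa_{\hat X\cup Y}(t).$$
After increasing $t_0$ and $R$ and rescaling, we may assume that $X,S\subset\mathbb{Z}^2$ and that $R$ is an integer. Since $\theta$ is arbitrary, it is enough to construct lattice sets $Y$, one of which satisfies $|Y|\le|S|$ and
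\begin{equation}\label{goal}
\kappa_{X\cup Y}(t)\le\kappa_{X\cup S}(t)+3\theta K\qquad\text{for all }t\in[t_0,R].
\end{equation}
It suffices to check (\ref{goal}) at the \textit{levels}, by which we mean $t_0$ and the lengths in $(t_0,R]$ of lattice vectors. There are at most $J=(2R+1)^2$ levels.

A \textit{cluster} is the node set of a component of the $t_0$-graph of $X$. Let $D=\lceil2R/\theta\rceil$ and $E=D+2R$. Let $H$ be the graph whose nodes are the clusters, two being adjacent if their $\ell_\infty$ distance is at most $E$. The clusters and $H$ can be found in $O(n\log n)$ time by looking up the lattice points around each terminal.

\begin{lemma}\label{sparse}
$H$ has at most $12cK$ edges, where $c=(4E+1)^2$.
\end{lemma}
\begin{proof}
We use the sampling technique of Clarkson and Shor \cite{clarkson}. The \textit{core} of a cluster is the union of its points and its edges in the $t_0$-graph. Cores are connected. They are also disjoint: if segments $ab$ and $a'b'$ of length at most $t_0$ meet, then $\|a-a'\|+\|b-b'\|\le2t_0$, so their ends lie in one cluster.

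For each edge $AB$ of $H$ fix $a\in A$ and $b\in B$ with $\|a-b\|_\infty\le E$. Select each cluster independently with probability $1/c$. Call $AB$ \textit{clean} if $A$ and $B$ are selected and no other selected cluster has a point within $\ell_\infty$ distance $2E$ of $a$. There are $c$ lattice points within that distance, so $AB$ is clean with probability at least $c^{-2}(1-1/c)^c\ge1/(4c^2)$.

Any segment of $\ell_\infty$ length at most $E$ that meets $ab$ has both ends within $\ell_\infty$ distance $2E$ of $a$. So if $AB$ is clean, then $ab$ meets no third selected core, and no segment of another clean edge. Shorten each clean segment so that it meets its two cores only at its ends, and contract the selected cores. This shows that the clean edges form a planar graph on the selected clusters, so there are at most three times as many of them as selected clusters. Taking expectations gives $|E(H)|/(4c^2)\le3K/c$.
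\end{proof}

\begin{lemma}\label{sep}
There is a constant $m_0$ for which we can find, in $O(n)$ time, a set $Z$ of at most $\theta K$ clusters such that every component of $H-Z$ has at most $m_0$ clusters.
\end{lemma}
\begin{proof}
First put into $Z$ all clusters of degree greater than $\Delta=48c/\theta$. By Lemma \ref{sparse} there are at most $\theta K/2$ of them. Let $H'$ be the remaining graph.

Replace each cluster by the union of the closed $\ell_\infty$ balls of radius $E/2$ about its points. These sets are path-connected and $H$ is their intersection graph, so $H$ is a string graph. Fox and Pach \cite{fp} proved that a string graph with $e$ edges has a set of $O(e^{3/4}\sqrt{\log e})$ nodes whose removal leaves no component with more than two thirds of the nodes. Thus an induced subgraph of $H'$ with $m$ nodes has such a separator of size $O(m^{4/5})$. Separating recursively breaks this subgraph into components of at most $m_0$ nodes by removing $O(m/m_0^{1/5})$ nodes. Each removed node has at most $\Delta$ neighbours. So, by averaging over the components, if the constant $m_0$ is large enough then every non-empty induced subgraph of $H'$ contains a connected set $U$ of at most $m_0$ nodes with at most $\theta|U|/2$ neighbours in that subgraph.

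Repeatedly find such a set $U$, put its neighbours into $Z$, and delete $U$ and its neighbours. This adds at most $\theta K/2$ clusters to $Z$. Since degrees are bounded, there are $O(n)$ connected sets of at most $m_0$ nodes, and each step affects $O(1)$ of them. A list of the eligible sets can therefore be maintained in $O(n)$ total time.
\end{proof}

We call the components of $H-Z$ \textit{groups}. A \textit{patch} is a set of lattice points contained in a block of $D\times D$ lattice points. It \textit{touches} a cluster if it lies within distance $R$ of it, and it touches a group if it touches a cluster of that group. The clusters touched by one patch are pairwise adjacent in $H$, so a patch touches at most one group.

A \textit{configuration} $\mathcal P$ is a finite list of patches, and its \textit{size} is the sum of their cardinalities. Its graph at level $t$ has as nodes the disjoint union of $X$ and the patches. Two nodes are joined if they are at distance at most $t$, unless they belong to different patches. Let $\kappa(\mathcal P,t)$ be the number of components. If $Y$ is the union of the patches, then $\kappa_{X\cup Y}(t)\le\kappa(\mathcal P,t)$.

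\medskip
\begin{proof}[Proof of Proposition \ref{short}]
Let $S$ be given. We may assume that it is disjoint from $X$. A minimum spanning tree on $X\cup S$ has at most $K$ edges with both ends in $S$. Partition the lattice into $D\times D$ blocks with a random shift, as in \cite{hm}. An edge of length at most $R$ joins different blocks with probability at most $2R/D\le\theta$. Hence some shift splits $S$ into a configuration $\mathcal P$ of size $|S|$ such that, at every level,
\begin{equation}\label{cut}
\kappa(\mathcal P,t)\le\kappa_{X\cup S}(t)+\theta K .
\end{equation}

Let $U$ be a group and let $\mathcal Q$ be a list of patches that touch $U$. Restrict the graph of $\mathcal Q$ at level $t$ to the patches and the terminals of $U$ and $Z$. Let $\mu_U(\mathcal Q,t)$ be the number of components that contain no terminal of $Z$. The \textit{profile} of $\mathcal Q$ consists of its size and the numbers $\mu_U(\mathcal Q,t)$ for all levels $t$.

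Write $\mathcal P_U$ for the patches of $\mathcal P$ that touch $U$. Each component counted by $\mu_U(\mathcal P_U,t)$ is a component of the whole graph of $\mathcal P$, so
\begin{equation}\label{lower}
\sum_U\mu_U(\mathcal P_U,t)\le\kappa(\mathcal P,t).
\end{equation}
Conversely, if every patch of a configuration $\mathcal P'$ touches a group, then
\begin{equation}\label{upper}
\kappa(\mathcal P',t)\le\sum_U\mu_U(\mathcal P'_U,t)+|Z|,
\end{equation}
because each cluster of $Z$ is connected at every level.

\textbf{Claim:} $\mathcal P_U$ has a sublist of at most $Jm_0$ patches whose profile is no larger in any entry.\\
Regard $Z$ as a single object. At a fixed level the graph partitions the at most $m_0+1$ objects formed by $Z$ and the clusters of $U$ into connected classes. When the patches are added one at a time, this partition changes at most $m_0$ times, and the patches that change it suffice to produce the final partition. Keep these patches, for all levels. Now $\mu_U$ is the number of classes not containing $Z$, plus the number of components lying inside a single patch. The first number is unchanged and the second has not increased, which proves the claim.

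The \textit{type} of a patch touching $U$ records its shape up to translation and, for each of its points, the levels at which that point is adjacent to each cluster of $U$ and to $Z$. The number of types is bounded by a constant, and the profile of a list depends only on $U$ and the types of its patches. Only $O(n)$ patches touch a cluster. So in $O(n\log n)$ total time we can find, for each group, one patch of each type that occurs. From these we compute the set of all profiles of lists of at most $Jm_0$ patches, with one list realising each profile. Call this set of profiles the \textit{class} of the group. All entries of these profiles are bounded integers, so the number of pairs (class, profile) is at most some constant $Q$.

Let $g=\lfloor\theta K/(Qm_0)\rfloor+1$. For each pair (class, profile in that class) choose a multiple of $g$, and give that profile to that many groups of the class. The choices must not use more groups than the class has, and it does not matter which groups are used. The remaining groups receive no patches. Output the union $Y$ of the patches in the resulting configuration $\mathcal P'$. There are at most $K$ groups and $K/g\le Qm_0/\theta$, so the number of outputs is bounded by a constant.

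One of these choices is obtained from the sublists in the claim by counting the groups for each pair and rounding the counts down to multiples of $g$. For this choice $|Y|\le|S|$. At most $Q(g-1)$ groups lose their patches, and each of them then has $\mu_U\le m_0$. Thus the rounding increases $\sum_U\mu_U$ by at most $\theta K$. Together with (\ref{cut}), (\ref{lower}), (\ref{upper}) and $|Z|\le\theta K$, this gives (\ref{goal}).
\end{proof}

\section{Connecting Distant Clusters}\label{far}

An \textit{$R$-connector} is a graph on $X$ and some further points that becomes connected when the edges of the $R$-graph of $X$ are added. Let $\Lambda(R)$ be the infimum of the lengths of $R$-connectors. We find a short connector by reduction to the Steiner problem in planar graphs. The candidate points in the next lemma are in the spirit of the banyans of Rao and Smith \cite{rs}.

\begin{lemma}\label{planar}
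Fix $\eta\in(0,1)$. In $O(n\log n)$ time we can construct a plane straight-line graph $\Pi$ with $O(n)$ nodes, including $X$, with the following property. Whenever some terminals are joined by a tree of length $L$ in the plane, they are joined by a connected subgraph of $\Pi$ of length at most $(1+\eta)L$.
\end{lemma}
\begin{proof}
Let $\delta>0$ be a small constant and $q=2^{\lceil1/\delta\rceil}$. By the theorem of Borchers and Du \cite{bd}, which holds in every metric space, the tree can be replaced by trees on at most $q$ terminals each, whose union connects the same terminals and whose total length is at most $(1+\delta)L$. We may take each to be a shortest tree on its own terminals. If these terminals have diameter $d$, then the tree has at most $2q$ edges and its length lies between $d$ and $(q-1)d$.

A well-separated pair decomposition \cite{ck} gives, in $O(n\log n)$ time, $O(n)$ pairs $(a,b)$ of terminals such that any two terminals $x,y$ are within $\|x-y\|/4$ of the two ends of some pair. For each pair, with $d'=\|a-b\|$, take the points of $(\delta d'/q)\mathbb{Z}^2$ within distance $3qd'$ of $a$. Let $V$ consist of $X$ and all these points, so that $|V|=O(n)$. For one of our small trees, use the pair belonging to a diameter of its terminals. Then $d/2\le d'\le3d/2$, and each Steiner point can be moved into $V$ by a step of at most $\delta d'/q$. This adds at most $6\delta d$ to the length.

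Let $\Pi$ be a non-crossing Euclidean Steiner $(1+\delta^2)$-spanner for $V$. This is a plane straight-line graph in which any two points of $V$ are joined by a path at most $1+\delta^2$ times as long as their Euclidean distance. One with $O(|V|)$ nodes can be built in $O(|V|\log|V|)$ time; see \cite{arikati} and \cite[Theorem 3]{spanner}.

Such a path is also short in our norm. Write $|\cdot|$ for Euclidean length. Let the path have edge vectors $v_i$ with sum $w$, and put $u=w/|w|$ and $\sigma=\sum|v_i|\le(1+\delta^2)|w|$. By the Cauchy--Schwarz inequality,
$$\sum\bigl|v_i-|v_i|u\bigr|\le\sqrt{\sigma\cdot2(\sigma-|w|)}\le2\delta|w| .$$
The norms $|\cdot|$ and $\|\cdot\|$ are within a factor $\sqrt2$ of each other, so
$$\sum\|v_i\|\le\sigma\|u\|+4\delta\|w\|\le(1+5\delta)\|w\|.$$
It remains to choose $\delta$ so that $(1+\delta)(1+6\delta)(1+5\delta)\le1+\eta$.
\end{proof}

\begin{proposition}\label{long}
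Fix $\eta\in(0,1)$. Given $X$ and $R>0$, let $h=\kappa_X(R)-1$. In $O(n\log n)$ time we can construct an $R$-connector with at most $h$ Steiner points and length at most $(1+\eta)\Lambda(R)+34Rh$.
\end{proposition}
\begin{proof}
Construct $\Pi$ with accuracy $\eta/3$. Lay a square grid of side $2R$, and call a node $v$ of $\Pi$ \textit{near} if its cell, or one of the eight surrounding cells, contains a terminal. Choose such a terminal $\pi(v)$, with $\pi(v)=v$ if $v\in X$. Then $\|v-\pi(v)\|\le8R$, and every node within distance $2R$ of $X$ is near.

Let $\Pi_0$ consist of the near nodes and the edges of length at most $2R$ between them. Contract each component of $\Pi_0$ that contains a terminal to a \textit{marked} node. Two terminals at distance at most $R$ are joined in $\Pi$ by a path of length at most $2R$, and this path lies in $\Pi_0$. So there are at most $h+1$ marked nodes. Applying Lemma \ref{planar} to the components of an $R$-connector shows that the marked nodes can be connected with length at most $(1+\eta/3)\Lambda(R)$.

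The contracted graph is planar. Borradaile, Klein and Mathieu \cite{bkm} give an $O(n\log n)$ approximation scheme for Steiner trees in edge-weighted planar graphs. With it we find a tree of length at most $(1+\eta)\Lambda(R)$ that spans the marked nodes and has no other leaves. The degrees of its marked nodes sum to at most $2h$, and at most $h$ unmarked nodes have degree three or more.

Each end of an edge at a marked node corresponds to a near node $v$ of $\Pi$. Move this end to $\pi(v)$, which adds at most $16Rh$ in total, and shortcut the unmarked nodes of degree two. If $vv'$ is an edge of $\Pi_0$ then $\|\pi(v)-\pi(v')\|\le18R$, so we now have an $18R$-connector. Adding the edges of $M$ with length in $(R,18R]$, of which there are at most $h$, makes it an $R$-connector.
\end{proof}

\section{The Main Algorithm}\label{algorithm}

Let $0<\eps\le1$ and put
$$j=\lfloor\eps k/2\rfloor+1,\qquad K=\lceil16k/\eps\rceil,\qquad A=68/\eps^2,\qquad\eta=\eps^3/34000,\qquad I=\lceil2A/\eta\rceil .$$
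Since $K\le17k/\eps$ and $j>\eps k/2$, we have
\begin{equation}\label{consts}
2K/j\le A,\qquad2\eta K\le\eps k/2,\qquad250\,\eta K\le\eps j/4 .
\end{equation}
Scale the instance so that $L_K(M)=K$, and let $t_0=\lambda_K(M)$. Then $t_0\le1$ and $\kappa_X(t_0)\le K$, while $N_M(t)\ge K$ for $0\le t<t_0$. The algorithm is given in Table \ref{table}.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|l|p{0.8\textwidth}|}
\hline
\multicolumn{2}{|c|}{\textbf{Algorithm $k$-List}}\\
\hline
\multicolumn{2}{|l|}{\textbf{Input:} A set $X$ of $n$ points in the plane and a positive integer $k$.}\\
\multicolumn{2}{|l|}{\textbf{Output:} A list of trees interconnecting $X$.}\\
\hline
\textbf{Step} & \textbf{Description}\\
\hline
1 & Construct $M$, scale the instance, and put $M$ on the list.\\[3pt]
2 & For each $R\in\{1,2,4,\ldots,2^{I-1}\}$ let $h=\lfloor\eta K/R\rfloor$. If $\kappa_X(6R)\le h+1$, perform Steps 2a--2c.\\[3pt]
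2a & Construct a $6R$-connector $C$ by Proposition \ref{long}, with accuracy $\eta/A$.\\[3pt]
2b & Construct the sets $Y$ of Proposition \ref{short}, with $6R$ in place of $R$ and with $\theta=\eta/R$.\\[3pt]
2c & For each of these sets with $|Y|\le k$:\\
 & (i) delete from $Y$ the components of the $6R$-graph of $X\cup Y$ that contain no terminal;\\
 & (ii) let $b=k-|Y|+h$, and bead $C$ at spacing $\len(C)/(b+1)$ to get $C'$ (if $C$ has no edges, let $C'=C$);\\
 & (iii) put on the list a minimum spanning tree on $X\cup Y\cup V(C')$.\\[3pt]
3 & $j$-level every tree on the list.\\
\hline
\end{tabular}
\end{center}
\caption{Algorithm $k$-List}\label{table}
\end{table}

The beading in Step 2c adds at most $b$ points, so a tree made in that step has at most $|Y|+h+b=k+2h$ Steiner points. By (\ref{consts}) this is at most $k+\eps k/2$. Step 3 adds at most $j-1\le\eps k/2$ more. The list has constant length. In Step 2c(i) the components can be read off from a minimum spanning tree on $X\cup Y$, so the running time is $O((n+k)\log(n+k))$.

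For the analysis, fix a $k$-Steiner tree $T$ with set $S$ of Steiner points. We may assume that $T$ is a minimum spanning tree on $X\cup S$. By Lemma \ref{mst}(d) we have $K\le2L_{2K}(T)\le(4K/j)L_j(T)$, that is,
\begin{equation}\label{big}
L_j(T)\ge j/4 .
\end{equation}
We first dispose of the case where the longest edges of $T$ are very long.

\begin{lemma}\label{case1}
If $L_j(T)\ge K$, then $L_i(M)\le L_i(T)$ for all $i\ge j$.
\end{lemma}
\begin{proof}
For $j\le i\le K$ we have $L_i(M)\le K\le L_i(T)$. Lemma \ref{mst}(c) gives $\lambda_l(M)\le\lambda_{l-7k}(T)$ for $l>7k$. As $K-7k\ge j$, it follows for $i>K$ that
$$L_i(M)\le L_j(T)+\sum_{l=K+1}^i\lambda_{l-7k}(T)\le L_i(T).$$
\end{proof}

\begin{lemma}\label{case2}
If $L_j(T)<K$, then Step 2 produces a tree $T'$ with
$$G_{T'}(t)\le G_T(t)+250\,\eta K\qquad\text{for all }t\ge t_0 .$$
\end{lemma}
\begin{proof}
Let $\Gamma$ consist of the edges of $T$ that meet a Steiner point or are longer than $t_0$. By Lemma \ref{mst} it has at most $8k+(K+k)\le2K$ edges. Hence
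$$\len(\Gamma)\le L_{2K}(T)\le(2K/j)L_j(T)\le AK .$$

\textit{Splitting the tree.} Let $d(v)$ be the distance from $v$ to $X$. For $\rho\ge1$, call an edge of $T$ \textit{critical} if it is longer than $\rho$, or if its ends $u,v$ satisfy $d(u)\le\rho<d(v)$. Critical edges belong to $\Gamma$. An edge $e$ is critical for a set of values of $\rho$ of measure at most $2\|e\|$. So the number of critical edges, integrated over $\rho\ge1$, is at most $2AK\le I\eta K$. It follows that for some $R\in\{1,2,\ldots,2^{I-1}\}$ and some $\rho\in[R,2R]$ there are at most $h=\lfloor\eta K/R\rfloor$ critical edges. Fix these values.

Let $S_{\rm in}=\{v\in S:d(v)\le\rho\}$ and $S_{\rm out}=S\setminus S_{\rm in}$. Let $T_{\rm in}$ be the forest on $X\cup S_{\rm in}$ formed by the edges of $T$ that have both ends in this set and length at most $\rho$. Let $T_{\rm out}$ consist of all other edges of $T$. These lie in $\Gamma$, so $\len(T_{\rm out})\le AK$. Each component of $T_{\rm in}$ is a component of the forest left by deleting the critical edges from $T$. Therefore $T_{\rm in}$ has at most $h+1$ components, and $T_{\rm out}$ has at most $|S_{\rm out}|+h$ edges.

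Send every node of $T_{\rm in}$ to a nearest terminal. Adjacent nodes go to terminals at distance at most $3\rho\le6R$. Hence $\kappa_X(6R)\le h+1$, and Steps 2a--2c are performed for this $R$. Moreover, $T_{\rm out}$ becomes a $6R$-connector if we move the ends of its edges that lie in $S_{\rm in}$ in the same way. Only critical edges have such ends, so
$$\Lambda(6R)\le\len(T_{\rm out})+2h\rho\le\len(T_{\rm out})+4\eta K .$$
By Proposition \ref{long},
\begin{equation}\label{lenC}
\len(C)\le(1+\eta/A)\bigl(\len(T_{\rm out})+4\eta K\bigr)+204Rh\le\len(T_{\rm out})+210\,\eta K .
\end{equation}

\textit{The inner part.} Let $Y$ be the set that Proposition \ref{short} provides for $S_{\rm in}$. Step 2c(i) does not increase $\kappa_{X\cup Y}(s)$ for any $s\le6R$. Let $F$ be a minimum spanning forest of the $6R$-graph of $X\cup Y$ after that step. Then $N_F(s)\le\kappa_{X\cup Y}(s)-1$ for $s<6R$, and $N_F(s)=0$ for $s\ge6R$. In particular $N_F(s)\le K+k\le2K$ for $s\ge t_0$.

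Since $\kappa_{X\cup S_{\rm in}}(s)\le h+1+N_{T_{\rm in}}(s)$, Proposition \ref{short} gives
$$N_F(s+\eta)\le N_{T_{\rm in}}(s)+2\eta K/R\qquad\text{for }t_0\le s\le6R .$$
Integrating, we obtain for $t\ge t_0$
\begin{equation}\label{inner}
G_F(t)\le2\eta K+G_{T_{\rm in}}(t)+12\eta K .
\end{equation}

\textit{The outer part.} As $|Y|\le|S_{\rm in}|$, the number $b$ of Step 2c is at least $|S_{\rm out}|+h$, and so at least the number of edges of $T_{\rm out}$. Thus
$$G_{T_{\rm out}}(t)\ge(\len(T_{\rm out})-bt)_+ .$$
If $C$ has edges, then each edge of $C'$ has a length $\ell\le u=\len(C)/(b+1)$, and so $(\ell-t)_+\le\ell\,(1-t/u)_+$. Summing and using (\ref{lenC}) gives
\begin{equation}\label{outer}
G_{C'}(t)\le\bigl(\len(C)-(b+1)t\bigr)_+\le G_{T_{\rm out}}(t)+210\,\eta K ,
\end{equation}
which is trivially true also when $C$ has no edges.

Every component of $F$ contains a terminal, and terminals at distance at most $6R$ lie in the same component. So $F\cup C'$ is connected, and the minimum spanning tree $T'$ on its nodes has $G_{T'}\le G_F+G_{C'}$. Since $G_T=G_{T_{\rm in}}+G_{T_{\rm out}}$, the lemma follows from (\ref{inner}) and (\ref{outer}).
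\end{proof}

\begin{proposition}\label{correct}
Algorithm $k$-List outputs a tree $T''$ with $L_i(T'')\le(1+2\eps)L_i(T)$ for all $i\ge1$.
\end{proposition}
\begin{proof}
If $L_j(T)\ge K$, this follows from Lemmas \ref{case1} and \ref{level}. Otherwise take $T'$ from Lemma \ref{case2}. It is a minimum spanning tree with at most $2k$ Steiner points. For $0\le t<t_0$, Lemma \ref{mst}(c) gives $N_T(t)\ge K-7k\ge9k/\eps$ and
$$N_{T'}(t)\le N_M(t)+2k\le N_T(t)+9k\le(1+\eps)N_T(t).$$
Together with Lemma \ref{case2}, this shows that
$$G_{T'}(t)\le(1+\eps)G_T(t)+250\,\eta K\qquad\text{for all }t\ge0.$$
By (\ref{dual}), (\ref{consts}) and (\ref{big}), for every $i\ge j$,
$$L_i(T')\le(1+\eps)L_i(T)+\eps j/4\le(1+2\eps)L_i(T).$$
Now apply Lemma \ref{level}.
\end{proof}

Decreasing $\eps$ by a constant factor, which also absorbs the passage to a polygonal norm, and using (\ref{major}), we obtain the main result.

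\begin{theorem}\label{main}
Fix a normed plane and $\eps>0$. Given $n$ terminals and any positive integer $k$, one can construct deterministically, in $O((n+k)\log(n+k))$ time, a constant number of trees interconnecting the terminals, each with at most $(1+\eps)k$ Steiner points, with the following property. For every $k$-Steiner tree $T$ on the terminals, one of the constructed trees $T^*$ satisfies
$$\alpha(T^*)\le(1+\eps)\,\alpha(T)\qquad\text{for every convex cost }\alpha .$$
\end{theorem}

If $k$ is a constant we may take $\eps<1/k$, and then no extra Steiner points are used. In that case every convex cost has an $O(n\log n)$ approximation scheme.

\section{Keeping to $k$ Steiner Points}\label{budget}

For unrestricted $k$, the extra points can be removed provided that a small fraction of the edges cannot carry most of the cost. Let $\phi(m)$ be the value of $\alpha$ on $m$ edges of length $1$. We say that $\alpha$ has \textit{polynomial growth} if there are constants $c_0,\beta>0$ such that
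$$\phi(m)\le c_0(m/m')^\beta\phi(m')\qquad\text{whenever }1\le m\le m'.$$
The $\ell_p$ norm with $p$ finite has this property, with $c_0=1$ and $\beta=1/p$. The bottleneck cost does not.

\begin{theorem}\label{strict}
Fix a normed plane, a convex cost $\alpha$ of polynomial growth, and $\eps>0$. Given $n$ terminals and any $k$, a $k$-Steiner tree of cost at most $1+\eps$ times the optimum can be found in $O((n+k)\log(n+k))$ time, plus a constant number of evaluations of $\alpha$. In particular, for every fixed $p\ge1$ the power-$p$ $k$-Steiner tree problem has a near-linear time approximation scheme in every normed plane.
\end{theorem}
\begin{proof}
Let $\delta\le1/56$ be a small positive constant and put $s=\lfloor\delta k\rfloor$. Apply Theorem \ref{main} with $k-s$ and $\delta$ in place of $k$ and $\eps$, and return the cheapest tree. It has at most $k-s+\lfloor\delta(k-s)\rfloor\le k$ Steiner points. It suffices to show that any $k$-Steiner tree $T$ can be turned into a $(k-s)$-Steiner tree while its cost grows by a factor of at most $1+2c_0(56\delta)^\beta$.

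We may assume that $T$ is a minimum spanning tree with more than $k-s$ Steiner points, so that $s\ge1$. Since $T$ is bipartite, it has a set $W$ of at least $k/4$ pairwise non-adjacent Steiner points. Order $W$ by the length of the longest incident edge. Delete the first $s$ points, and let $\ell$ be the length of the longest edge deleted with them. By Lemma \ref{mst}(b), the neighbours of each deleted point can be rejoined by at most $7$ edges of length at most $2\ell$. As $\alpha$ is monotone and subadditive, the cost increases by at most $2\ell\phi(7s)$.

At least $k/4-s\ge k/8$ points of $W$ remain. Each meets an edge of $T$ of length at least $\ell$, and these edges are distinct. Hence $\alpha(T)\ge\ell\phi(\lceil k/8\rceil)$. Since $7s\le56\delta\lceil k/8\rceil$, the growth condition gives the required bound.
\end{proof}

\section{Hardness in Three Dimensions}\label{space}

Planarity was used in Lemmas \ref{sparse} and \ref{sep} and in Proposition \ref{long}. We now show that the results do not extend to space. As in \cite{wd}, the construction uses curves filled with terminals as connections that cost almost nothing.

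\begin{theorem}\label{hard}
There is an absolute constant $\eps_0>0$ such that the following holds for each fixed $p$ with $1<p\le\infty$, unless $P=NP$. In Euclidean $3$-space, no polynomial time algorithm always finds a tree with at most $(1+\eps_0)k$ Steiner points whose $\ell_p$ cost is at most $1+\eps_0$ times that of the best $k$-Steiner tree.
\end{theorem}
\begin{proof}
Consider a family of triples covering $\{1,\ldots,3q\}$. Petrank \cite{petrank} proved that, for some $\gamma\in(0,1)$, it is $NP$-hard to distinguish families that contain $q$ disjoint triples from those in which at most $(1-\gamma)q$ triples are disjoint. Put $\eps_0=\gamma/200$ and $k=q$.

Let $v_0,\ldots,v_3$ be $(1,1,1)$, $(1,-1,-1)$, $(-1,1,-1)$ and $(-1,-1,1)$. We measure lengths in units of $\sqrt3$, so that these are unit vectors. The triple numbered $\tau$ has a \textit{site} with centre $c_\tau=(1000\tau,0,0)$ and four \textit{spokes} $\{c_\tau+av_i:1\le a\le40\}$. Assign one spoke to a new element $0$ and the others to the elements of the triple.

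For each element $x\in\{0,\ldots,3q\}$, extend each of its spokes from the outer end vertically to height $1000(x+1)$, and then parallel to the second axis until the second coordinate is $0$. Join the resulting ends by a segment. We call this connected set the \textit{wire} of $x$. By construction, two points on different wires are at least $\sqrt{8/3}>1.632$ apart, and they are more than $20$ apart unless they lie on spokes of the same site. Place terminals along the wires, including all ends and junctions, at spacing at most $\zeta\le1$. For finite $p$, take $\zeta$ inverse polynomial and small enough that $\zeta^{p-1}$ times the total length of the wires is at most $\eps_0$.

If there are $q$ disjoint triples, put a Steiner point at each of their centres and join it to the four inner ends of the spokes. Together with the edges along the wires, this gives $\ell_p$ cost at most $(1+\eps_0)(4q)^{1/p}$.

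Now suppose that at most $(1-\gamma)q$ triples are disjoint, and take any tree with at most $(1+\eps_0)q$ Steiner points. Contract the terminals of each wire to one node, take a minimal connected subgraph containing these nodes, and split it at them into subtrees. Consider a subtree with $r+1$ terminals, which lie on different wires, with $w$ Steiner points, and with length $L$. The values of $r$ sum to $3q$. Call the subtree \textit{complete} if $r=3$ and its terminals lie on the spokes of one site.

\textbf{Claim:} $L+0.8w\ge1.6r$, and $L+0.8w\ge1.62r$ unless the subtree is complete.\\
There is a tour through its terminals of length at most $2L$. If they do not all lie on the spokes of one site, then at least $(r+1)/4$ steps of the tour are longer than $20$, and $L\ge2.5(r+1)$. Otherwise $r\le3$ and $L>0.816(r+1)$. This settles the case $r=1$, the case $r=2$ (where $w\ge1$), and the case $r=3$ with $w\ge2$. Finally, let $r=3$ and let $y$ be the only Steiner point. With $x_i$ the terminal on the spoke in direction $v_i$, and using $\sum v_i=0$, we have
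$$L\ge\sum_i\langle x_i-y,v_i\rangle=\sum_i\langle x_i-c_\tau,v_i\rangle\ge4,$$
where the inner product is scaled to our unit. This proves the claim.

All complete subtrees meet the wire of $0$ and together they contain no cycle, so their triples are disjoint. The values of $r$ for the other subtrees therefore sum to at least $3\gamma q$. By the claim, the total length of the subtrees is at least
$$4.8q+0.06\gamma q-0.8(1+\eps_0)q=(4+11.2\,\eps_0)q .$$
They have $\sum(r+w)\le(4+\eps_0)q$ edges. By H\"older's inequality, the $\ell_p$ cost of the tree is at least
$$\frac{4+11.2\,\eps_0}{4+\eps_0}\,(4q)^{1/p}>(1+2.5\,\eps_0)(4q)^{1/p}>(1+\eps_0)^2(4q)^{1/p}.$$
An algorithm as in the statement would therefore distinguish the two kinds of family.
\end{proof}

\section{Conclusion}

Once $k$ is part of the input, the approximability of the $k$-Steiner tree problem with $\ell_p$ cost, $p>1$, depends on both $p$ and the dimension. In every normed plane there is a near-linear time approximation scheme for each finite $p$. For $p=\infty$, and indeed for all convex costs at once, the same holds if an arbitrarily small fraction of extra Steiner points is allowed. In Euclidean $3$-space even this relaxation does not give a scheme, unless $P=NP$.

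Three matters are left open. The constants in our running time grow extremely quickly with $1/\eps$, and we have made no attempt to reduce them. The method relies on convexity, so it does not cover the power-$p$ cost with $p<1$. Finally, it does not narrow the gap between $\sqrt2$ and $\sqrt3$ for the Euclidean bottleneck problem with only $k$ Steiner points, although Theorem \ref{main} shows that the hardness of approximating that problem comes entirely from the last $\eps k$ points of the budget.

\end{document}
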